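\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pre}{\mathrm{pre}}

\begin{document}

\title{Testing for stationarity with the sequential periodogram:\\ a limit theorem under sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
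\maketitle

\begin{abstract}
Puchstein and Preu{\ss} (2013) proved a functional limit theorem for a Kolmogorov-Smirnov type test of stationarity, assuming a Gaussian linear process with smooth coefficients. We prove it assuming only four moments, a summable physical dependence measure and local stationarity in an averaged sense. The process may be nonlinear, non-causal and Hilbert space valued, and it may have structural breaks. The convergence holds under the null hypothesis and under alternatives, with monotone square integrable weights in time, and in every H\"older norm of order less than $1/2$ in frequency. Counterexamples show that the conditions on the moments, the dependence, the weight and the H\"older exponent are all sharp. A multiplier bootstrap is valid under the same conditions. As an application we confirm a conjecture of Dahlhaus and Polonik (2009) on the time varying empirical spectral process.
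\end{abstract}

\noindent AMS subject classification: 62M10, 62M15, 62G10, 60F17

\noindent Keywords and phrases: locally stationary processes, integrated periodogram, empirical spectral process, physical dependence measure, multiplier bootstrap

\section{Introduction}

Many methods of time series analysis presuppose that the autocovariances do not change over time. The locally stationary processes of \cite{dahlhaus1997} provide a setting in which this can be tested without a parametric model. \cite{pp2013} proposed to compare the integrated periodogram of each initial segment of the data with that of the whole sample. Their statistic involves no window length, bandwidth or maximal lag, and their main result (Theorem 3.1 of that paper) gives its limit under the null hypothesis. The result is proved for Gaussian linear processes with twice continuously differentiable coefficient curves. The authors indicate, without proof, an extension to other linear processes, and they conjecture that break points can be allowed. Their method, which bounds cumulants of every order, needs all moments.

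The available limit theorems for processes of this kind fall into three groups. The first concerns stationary Gaussian or linear sequences [see \cite{picard1985} and \cite{giraitis1992}]. Here \cite{km1996} obtained the two-parameter limit for linear sequences with a finite fourth moment and showed that this moment condition is optimal; classes of index functions were studied by \cite{mn1997}. The second group concerns locally stationary linear processes and the pre-periodogram [see \cite{dp2009} and \cite{pvd2013}]. \cite{dp2009} allow jumps and non-Gaussian innovations, but need exponential moments and an entropy condition. They conjecture that much weaker moment assumptions suffice if the index class is made smaller. The third group allows nonlinear dynamics. \cite{bdl2008} treat stationary sequences and Sobolev classes which do not contain indicator functions, while the tests of \cite{jentsch2015} and \cite{bdh2020} work with finitely many lags.

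More recently, \cite{zhangshao2026} built self-normalized tests on a sequential limit theorem which they take as an assumption; for the spectral distribution function they refer to \cite{giraitis1992}. \cite{hr2026} proved an invariance principle and a bootstrap theorem for locally stationary series in Banach spaces, under summable dependence coefficients and an entropy condition. This does not cover the sequential integrated periodogram, whose increments have dependence coefficients of order $1/j$ even for independent data.

The first aim of this paper is a limit theorem which needs neither linearity nor smoothness in time, and which keeps the optimal moment condition of the stationary linear case. We assume that the $L^4$ dependence measure of \cite{wu2005} is summable, and we prove convergence in weighted H\"older norms. In particular, the downweighting near the origin in \cite{pp2013} can be dropped and even reversed. The second aim is to show that these conditions cannot be relaxed. The third is to obtain critical values under the same conditions.

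The proof expands the statistic in sample autocovariances and groups the lags dyadically, as in \cite{gr1957} and \cite{km1996}. The new ingredient is a dimension free maximal inequality for one group of lags (Proposition \ref{key}). For lags of size $H$ we cut the time axis into blocks of length $H$. On each block the quadratic form factors into two discrete Fourier transforms, and these can be estimated with four moments by martingale inequalities in $L^p$.

Section 2 describes the model. Section 3 contains the limit theorem, the counterexamples and the bootstrap test, and Section 4 treats the conjecture of Dahlhaus and Polonik. All proofs are given in Section 5.

\section{The set up}

We observe centered random vectors $X_{1,T},\dots,X_{T,T}$ in $\R^d$. The case $d=\infty$ is allowed; then $\R^d$ means $\ell^2$ and matrices are Hilbert-Schmidt operators. We write $|\cdot|$ for the Euclidean and the Frobenius norm, and $\|Y\|_s=(\E|Y|^s)^{1/s}$. Let $(\eps_r)_{r\in\Z}$ be i.i.d.\ random elements. If $Y$ is a function of this sequence, $Y^{(r)}$ is obtained by replacing $\eps_r$ with an independent copy.

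\begin{assumption}\label{ass}
The $X_{t,T}$ are centered functions of $(\eps_r)_{r\in\Z}$ with finite fourth moments. There are centered functions $X_0(u)$, $u\in[0,1]$, of the same sequence such that $u\mapsto X_0(u)\in L^4$ is strongly measurable. With $X_t(u)$ denoting the shift of $X_0(u)$ by $t$, the following conditions hold.
\begin{itemize}
\item[i)] There are numbers $\delta_T(j)$, $j\in\Z$, which bound $\|X_{t,T}-X_{t,T}^{(t-j)}\|_4$ and $\|X_t(u)-X_t(u)^{(t-j)}\|_4$ for all $t$ and $u$, and
\[
\Theta:=\sup_T\sum_{j\in\Z}\delta_T(j)<\infty,\qquad \lim_{k\to\infty}\limsup_{T\to\infty}\sum_{|j|>k}\delta_T(j)=0 .
\]
\item[ii)] As $T\to\infty$, $\int_0^1\|X_{\lceil uT\rceil,T}-X_{\lceil uT\rceil}(u)\|_4\,du\to0$.
\end{itemize}
\end{assumption}

Any summable bound $\delta(j)$ which is free of $T$ satisfies i). Condition ii) is a weak form of the local stationarity of \cite{zhouwu2009}. It holds, for instance, if $X_{t,T}=X_t(t/T)$ and $u\mapsto X_0(u)$ is continuous in $L^4$ at almost every point. Thus break points are allowed, even infinitely many.

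For $h\ge0$ put $\Gamma_{t,T}(h)=\E X_{t,T}X_{t-h,T}^\top$ and $\Gamma(u,h)=\E X_0(u)X_{-h}(u)^\top$. Here, and for all matrix sequences indexed by a lag, the entry at $-h$ is the transpose of the entry at $h$. The time varying spectral density is $f(u,\lambda)=(2\pi)^{-1}\sum_h\Gamma(u,h)e^{-i\lambda h}$. For $\omega,v\in[0,1]$ let
\[
b_h(\omega)=\frac1{(2\pi)^2}\int_0^{\omega\pi}e^{-i\lambda h}\,d\lambda,\qquad
F(u,\omega)=\sum_{h\in\Z}\Gamma(u,h)b_h(\omega)=\frac1{2\pi}\int_0^{\omega\pi}f(u,\lambda)\,d\lambda,
\]
\begin{equation}\label{defD}
D(v,\omega)=\int_0^vF(u,\omega)\,du-v\int_0^1F(u,\omega)\,du .
\end{equation}
We usually omit the argument $\omega$. The function $D$ vanishes if and only if $f(u,\cdot)$ is the same for almost all $u$.

Fix $0\le\gamma<1/2$ and set $|g|_\gamma=\sup_{\omega\ne\omega'}|g(\omega)-g(\omega')|/|\omega-\omega'|^\gamma$. Let $\mathcal C^\gamma$ be the completion, in this norm, of the finite sums $\sum_hM_hb_h$ with complex matrices $M_h$. Its elements vanish at $\omega=0$, so $|\cdot|_\gamma$ dominates the supremum norm and is equivalent to it for $\gamma=0$. We work in the separable Banach space $\B=C([0,1],\mathcal C^\gamma)$, with norm $|g|_\B=\sup_v|g(v)|_\gamma$.

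A continuous weight $w:(0,1)\to(0,\infty)$ is called \emph{admissible} if
\begin{equation}\label{adm}
w(v)\le\bar w(v):=q(\min\{v,1-v\})\quad\text{for a non-increasing }q:(0,1]\to[1,\infty)\text{ with }\int_0^1q^2<\infty .
\end{equation}
Examples are $w(v)=v$, $w\equiv1$ and $w(v)=(v(1-v))^{-\beta}$ with $\beta<1/2$. Weighted functions are set to zero at $v=0$ and $v=1$.

To describe the null hypothesis and local alternatives together, let $\Delta(u,h)$, $h\ge0$, be real matrices, measurable in $u$, with $\sup_u\sum_h|\Delta(u,h)|<\infty$. Define $F_\Delta$ and $D_\Delta$ like $F$ and $D$, with $\Delta$ in place of $\Gamma$, and put
\[
r_T(u)=\sum_{h=0}^{t-1}(1+h)^{\gamma-1}\big|\Gamma_{t,T}(h)-\Gamma(u,h)-T^{-1/2}\Delta(u,h)\big|,\qquad t=\lceil uT\rceil .
\]
We consider the hypotheses
\begin{equation}\label{hyp}
\mathrm H(\Delta):\ D=0\ \text{ and }\ \int_0^1r_T(u)^2\,du=o(1/T),\qquad\quad \mathrm H_0:=\mathrm H(0),\qquad\quad \mathrm H_1:\ D\ne0 .
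\end{equation}
The hypothesis $\mathrm H_0$ includes exact second order stationarity, and it allows moments of higher order to vary with time.

\section{Testing for stationarity}

\subsection{The test statistic}

Let $I_n(\lambda)=(2\pi n)^{-1}\sum_{s,t=1}^nX_{t,T}X_{s,T}^\top e^{-i\lambda(t-s)}$ be the periodogram of the first $n$ observations. Its integrated and its summed version are
\[
A_n(\omega)=\frac n{2\pi}\int_0^{\omega\pi}I_n(\lambda)\,d\lambda=\sum_{s,t=1}^nX_{t,T}X_{s,T}^\top\, b_{t-s}(\omega),\qquad
A_n^\sharp(\omega)=\sum_{k=1}^{\lfloor\omega n/2\rfloor}I_n\Big(\frac{2\pi k}n\Big),
\]
with $A_0=A_0^\sharp=0$. Partial sums such as $A_n$ are extended to real indices by linear interpolation. We estimate $D$ by
\[
\hat D_T(v)=\frac1T\big(A_{vT}-vA_T\big)\qquad\text{or}\qquad \hat D_T^\sharp(v)=\frac1T\big(A^\sharp_{2\lfloor vT/2\rfloor}-vA^\sharp_T\big).
\]
The process studied by \cite{pp2013} is $v\hat D^\sharp_T(v,\omega)$.

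To describe the limit, let $(W_h)_{h\ge0}$ be jointly Gaussian, centered, continuous matrix valued processes such that, for all real matrices $M,M'$,
\begin{equation}\label{cov}
\E\langle M,W_h(v)\rangle\langle M',W_{h'}(v')\rangle=\int_0^{v\wedge v'}\sum_{t\in\Z}\Cov\big(\langle M,X_0(u)X_{-h}(u)^\top\rangle,\langle M',X_t(u)X_{t-h'}(u)^\top\rangle\big)\,du ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Frobenius inner product. Put
\[
K(v)=\lim_{l\to\infty}\sum_{|h|<2^l}W_h(v)b_h,\qquad G(v)=K(v)-vK(1),\qquad K_T(v)=T^{-1/2}(A_{vT}-\E A_{vT}).
\]
The existence of $K$ in $\B$ is part of the following theorem.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $0\le\gamma<1/2$ and let $w$ be admissible.
\begin{itemize}
\item[a)] In the space $\B$,
\[
K_T\Rightarrow K\qquad\text{and}\qquad\sqrt T\,w\,(\hat D_T-\E\hat D_T)\Rightarrow wG .
\]
\item[b)] We have $w\hat D_T\to wD$ in probability in $\B$. If $\int_0^1\bar w\,r_T=o(T^{-1/2})$, then
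\[
\sqrt T\,w\,(\hat D_T-D)\Rightarrow w\,(G+D_\Delta).
\]
In particular, $\sqrt T\,w\hat D_T$ converges weakly to $wG$ under $\mathrm H_0$ and to $w(G+D_\Delta)$ under $\mathrm H(\Delta)$.
\item[c)] If $w$ is bounded near $v=1$, then $\sqrt T\sup_{v,\omega}w(v)|\hat D^\sharp_T(v,\omega)-\hat D_T(v,\omega)|\to0$ in probability.
\end{itemize}
\end{theorem}

\begin{rem}
The model of \cite{pp2013} is $X_{t,T}=\sum_{l\ge0}\Psi_{t,T,l}\eps_{t-l}$ with Gaussian innovations, where $\sum_l\max_t|\Psi_{t,T,l}-\Psi_l(t/T)|=O(1/T)$ and $\sum_l(1+l)\sup_u(|\Psi_l(u)|+|\Psi_l'(u)|)<\infty$. It satisfies Assumption \ref{ass}, and $\sup_ur_T(u)=O(1/T)$ with $\Delta=0$. In the Gaussian case Isserlis' formula and Parseval's identity turn \eqref{cov} into
\[
\E\,K_{ab}(v,\omega)K_{a'b'}(v',\omega')=\frac1{2\pi}\int_0^{v\wedge v'}\!\!\int_0^{(\omega\wedge\omega')\pi}f_{ab'}(u,\lambda)f_{ba'}(u,-\lambda)\,d\lambda\,du .
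\]
Both parts of their Theorem 3.1 therefore follow on taking $w(v)=v$ and $\gamma=0$. In addition, part b) gives the limit law under their fixed alternatives.
\end{rem}

The next result shows that none of the four quantitative conditions can be weakened. In each case the data are real valued white noise. Part a) is the analogue of the optimality statement of \cite{km1996}.

\begin{theorem}\label{sharp}
Let $d=1$.
\begin{itemize}
\item[a)] If the $X_t$ are i.i.d.\ and centered with $\E X_t^2=1$ and $\E X_t^4=\infty$, then $\sqrt T\hat D_T(1/2,1)$ is not tight.
\item[b)] Let $(a_j)_{j\ge0}$ be positive and non-increasing with $\sum_ja_j=\infty$. There is a strictly stationary causal white noise with all moments finite and $\|X_t-X_t^{(t-j)}\|_4=O(a_j)$ for which $\sqrt T\hat D_T(1/2,1)$ is not tight.
\item[c)] Let $q:(0,1]\to(0,\infty)$ be continuous and non-increasing with $\int_0^1q^2=\infty$. There is an array of independent variables with unit variance which satisfies Assumption \ref{ass} and for which $\sqrt T\sup_{0<v\le1/2}q(v)|\hat D_T(v,1)|\to\infty$ in probability.
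\item[d)] If the $X_t$ are i.i.d.\ standard normal, then $\sqrt T\,|\hat D_T(1/2)|_{1/2}\to\infty$ in probability.
\end{itemize}
\end{theorem}

Parts b) and c) concern the class of models as a whole. A particular model may tolerate more. For i.i.d.\ partial sums, for example, somewhat larger weights are possible [see \cite{ch1997}].

\subsection{Bootstrap procedure}

In general \eqref{cov} involves fourth order cumulants, which may depend on $u$ even under $\mathrm H_0$. An autoregressive bootstrap with Gaussian innovations cannot reproduce them. We use block multipliers instead, in the spirit of \cite{zhou2013} and \cite{bdh2020}. The unknown mean is removed by differencing adjacent blocks, as in the variance estimator of \cite{wuzhao2007}. Let $\nu$ be a continuous norm on $\B$ and let $0<\alpha<1$.

\begin{algo}\label{algo}\mbox{}
\begin{itemize}
\item[1)] Choose a block length $m$. Put $N=\lfloor T/(2m)\rfloor$, $B_j=\{(j-1)m+1,\dots,jm\}$ and
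\[
U_j=\sum_{s,t\in B_j}X_{t,T}X_{s,T}^\top\,b_{t-s},\qquad V_i=U_{2i}-U_{2i-1}\quad(i=1,\dots,N).
\]
\item[2)] Draw independent standard normal variables $\xi_1,\dots,\xi_N$, independently of the data. Let $K_T^*$ be the polygon with $K_T^*(k/N)=T^{-1/2}\sum_{i\le k}\xi_iV_i$, and set $\hat D_T^*(v)=T^{-1/2}(K_T^*(v)-vK_T^*(1))$.
\item[3)] Reject $\mathrm H_0$ if $\nu(w\hat D_T)$ exceeds the $(1-\alpha)$-quantile of $\nu(w\hat D_T^*)$ given the data.
\end{itemize}
\end{algo}

Conditional weak convergence means below that the bounded Lipschitz distance between the conditional law and the limit law tends to zero in probability.

\begin{theorem}\label{boot}
Under the assumptions of Theorem \ref{main}, let $m\to\infty$ and $m/T\to0$.
\begin{itemize}
\item[a)] Under $\mathrm H(\Delta)$ we have $\sqrt T\,w\hat D_T^*\Rightarrow wG$ in $\B$, conditionally on the data.
\item[b)] Suppose that $G$ is not identically zero, and let $c_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\nu(wG)$. Under $\mathrm H_0$ the rejection probability tends to $\alpha$. Under $\mathrm H(\Delta)$ its lower limit is at least $P\big(\nu(w(G+D_\Delta))>c_{1-\alpha}\big)$.
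\item[c)] Under $\mathrm H_1$ the rejection probability tends to one.
\end{itemize}
\end{theorem}

For $d<\infty$ one may take $w(v)=v$ and let $\nu(g)$ be the Frobenius norm of the matrix $(\sup_{v,\omega}|g_{ab}(v,\omega)|)_{a,b}$. By Theorem \ref{main} c), Theorem \ref{boot} then applies to the original statistic of \cite{pp2013}. The block length affects only the critical value, as the autoregressive order does in their procedure. We do not study its choice in finite samples.

\section{An extension of the approach}

The same estimates apply to the function indexed process of \cite{dp2009}. Let $d=1$ and consider the pre-periodogram
\[
I^\pre_T(n,\lambda)=\frac1{2\pi}\sum_{\substack{1\le s,t\le T\\ \lfloor(s+t)/2\rfloor=n}}X_{t,T}X_{s,T}\,e^{-i\lambda(t-s)}
\]
and the time varying empirical spectral process
\[
E_T(\phi)=\sqrt T\Big(\frac1T\sum_{n=1}^T\int_{-\pi}^\pi\phi(n/T,\lambda)I^\pre_T(n,\lambda)\,d\lambda-\int_0^1\!\!\int_{-\pi}^\pi\phi(u,\lambda)f(u,\lambda)\,d\lambda\,du\Big).
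\]
For $\psi:[-\pi,\pi]\to\R$ let $\|\psi\|_{(\rho)}=\sup|\psi|+\sup(\sum_k|\psi(\lambda_k)-\psi(\lambda_{k-1})|^\rho)^{1/\rho}$, the second supremum being over all partitions. Let $\Phi_\rho$ consist of all real functions $\phi$ on $[0,1]\times[-\pi,\pi]$ with
\[
\|\phi(1,\cdot)\|_{(\rho)}+\sum_j\|\phi(u_j,\cdot)-\phi(u_{j-1},\cdot)\|_{(\rho)}\le1\quad\text{for all partitions }(u_j)\text{ of }[0,1].
\]
The model of Dahlhaus and Polonik is $X_{t,T}=\sum_{j\in\Z}a_{t,T}(j)\eps_{t-j}$, with centered i.i.d.\ innovations of unit variance. It is assumed there that, for certain curves $a(\cdot,j)$,
\begin{equation}\label{dpmodel}
\sup_{t,T}|a_{t,T}(j)|+\sup_u|a(u,j)|+\mathrm{TV}(a(\cdot,j))\le\frac C{\ell(j)},\qquad\sup_j\sum_{t=1}^T|a_{t,T}(j)-a(t/T,j)|\le C,
\end{equation}
where $\mathrm{TV}$ is the total variation and $\ell$ is a specific sequence with $\sum_j1/\ell(j)<\infty$.

\begin{theorem}\label{dp}
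Let $1\le\rho<2$. Suppose that Assumption \ref{ass} holds and that $\int_0^1r_T=o(T^{-1/2})$ with $\Delta=0$ for some $\gamma\in(1-1/\rho,1/2)$. Then $E_T$ converges weakly in $\ell^\infty(\Phi_\rho)$ to a tight centered Gaussian process. In the model \eqref{dpmodel} these hypotheses hold for every $\rho<2$ as soon as $\E\eps_0^4<\infty$.
\end{theorem}

Theorem 2.11 of \cite{dp2009} assumes $\E|\eps_0|^k\le C^k$ for all $k$. Its index class must have bounded supremum norm, bounded variation in each variable and bounded two-dimensional variation, so it lies in a multiple of $\Phi_1$. It must also have a square integrable metric entropy. Theorem \ref{dp} confirms the conjecture stated after their theorem, and in a stronger form: four moments suffice, the entropy condition can be omitted, and the class can be enlarged.

\section{Appendix}

We write $X_t=X_{t,T}$ and $\delta=\delta_T$, and we set $X_t=0$ for $t\notin\{1,\dots,T\}$. For an interval $J$ of integers let $\hat X_J(\lambda)=\sum_{t\in J}X_te^{-i\lambda t}$. The conjugate transpose is denoted by $\dagger$. Constants $C$ never depend on $T$. In Section 5.1 they depend only on $p$ and $\gamma$; later they may also depend on $\Theta$, $\Delta$ and $q$.

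\subsection{Maximal inequalities}

For $2\le p<\infty$ let $L^p$ be the space of $p$-integrable functions on $([-\pi,\pi],d\lambda/2\pi)$ with values in a separable Hilbert space. The Hilbert space itself is identified with the constant functions. Put $\|Y\|_{s,p}=(\E|Y|_{L^p}^s)^{1/s}$. The space $L^p$ embeds isometrically into a scalar $L^p$ space and is therefore 2-smooth. By Theorem 4.1 of \cite{pinelis1994} and Minkowski's inequality, martingale differences $z_i$ in $L^p$ satisfy
\begin{equation}\label{mart}
\Big\|\max_k\Big|\sum_{i\le k}z_i\Big|_{L^p}\Big\|_s\le C\Big(\sum_i\|z_i\|_{s,p}^2\Big)^{1/2},\qquad s\in\{2,4\}.
\end{equation}
The first lemma is the projection argument of \cite{wu2005,wu2007} in this space.

\begin{lemma}\label{proj}
Let $Z_1,\dots,Z_n$ be centered $L^p$-valued functions of independent variables $(\eta_l)_{l\in\Z}$, with finite moments of order $s\in\{2,4\}$. Suppose that replacing $\eta_{i-j}$ with an independent copy changes $Z_i$ by at most $a_i(j)$ in the norm $\|\cdot\|_{s,p}$. Then
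\[
\Big\|\max_{k\le n}\Big|\sum_{i\le k}Z_i\Big|_{L^p}\Big\|_s\le C\sum_{j\in\Z}\Big(\sum_{i=1}^n\min\{a_i(j),\|Z_i\|_{s,p}\}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $P_l=\E(\cdot\mid\eta_r,r\le l)-\E(\cdot\mid\eta_r,r<l)$. Martingale convergence and the zero-one law give $Z_i=\sum_jP_{i-j}Z_i$. By Jensen's inequality, $\|P_{i-j}Z_i\|_{s,p}\le\min\{a_i(j),2\|Z_i\|_{s,p}\}$. For fixed $j$ the $P_{i-j}Z_i$ are martingale differences in $i$. Apply \eqref{mart} and sum over $j$.
\end{proof}

The same decomposition and the orthogonality of the $P_l$ show that
\begin{equation}\label{basic}
\|X_t\|_4\le\Theta,\qquad|\Gamma_{t,T}(h)|\le\sum_j\delta(j)\delta(j-h),
\end{equation}
and likewise for $X_t(u)$ and $\Gamma(u,h)$. The second bound has sum at most $\Theta^2$ over $h$.

\begin{lemma}\label{dft}
Let $J$ be an interval and $R\subset\Z$ a finite set. Let $\hat X_J^{(R)}$ be obtained by replacing all $\eps_r$, $r\in R$, with independent copies. Then, with the maximum taken over subintervals,
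\[
\Big\|\max_{J'\subset J}|\hat X_{J'}|_{L^p}\Big\|_4\le C\Theta|J|^{1/2},\qquad
\|\hat X_J-\hat X_J^{(R)}\|_{4,p}\le C|J|^{1/2}\sum_{j\in J-R}\delta(j).
\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{proj} for $Z_t=X_te^{-i\lambda t}$. For the second, let $\E_R$ integrate out the innovations with index in $R$. The left side is at most $2\|\hat X_J-\E_R\hat X_J\|_{4,p}$, and
\[
\hat X_J-\E_R\hat X_J=\sum_{r\in R}\E_{R\cap(r,\infty)}\big(\hat X_J-\E_{\{r\}}\hat X_J\big).
\]
The summands are martingale differences in $r$, with norms at most $\sum_{t\in J}\delta(t-r)$. Now use \eqref{mart} and the convolution inequality $\|x*y\|_{\ell^2}\le\|x\|_{\ell^2}\|y\|_{\ell^1}$, where $x$ is the indicator of $J$ and $y$ comes from the restriction of $\delta$ to $J-R$.
\end{proof}

\begin{lemma}\label{fourier}
Let $g(\lambda)=\sum_hs_he^{-i\lambda h}$ be a trigonometric polynomial. For every interval $J$,
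\begin{equation}\label{nik}
\sup_\lambda\Big|\sum_{h\in J}s_he^{-i\lambda h}\Big|\le C|J|^{1/p}|g|_{L^p}.
\end{equation}
If $s_h=0$ outside $[H,4H)$, where $H\ge1$, then $|\sum_hs_hb_h|_\gamma\le CH^{\gamma-1+1/p}|g|_{L^p}$.
\end{lemma}

\begin{proof}
The sum in \eqref{nik} is the convolution of $g$ with a Dirichlet kernel, whose norm in $L^{p/(p-1)}$ is at most $C|J|^{1/p}$. For the second claim put $M=H^{1/p}|g|_{L^p}$. By \eqref{nik} the derivative of $\sum_hs_hb_h$ is bounded by $CM$. Since $b_h(\omega)=(1-e^{-ih\omega\pi})/(4\pi^2ih)$, Abel summation and \eqref{nik} bound the function itself by $CM/H$. Finally, $\min\{x,1/H\}\le x^\gamma H^{\gamma-1}$.
\end{proof}

For $h\ge0$ let $S_h(n)=\sum_{t\le n}(X_tX_{t-h}^\top-\E X_tX_{t-h}^\top)$, so that $A_n-\E A_n=\sum_{h\in\Z}S_h(n)b_h$. The following estimate uses only part i) of Assumption \ref{ass}.

\begin{proposition}\label{key}
For all integers $H\ge1$ and $0\le n_1<n_2\le T$,
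\[
\Big\|\max_{n_1<n\le n_2}\Big|\sum_{h=H}^{2H-1}\big(S_h(n)-S_h(n_1)\big)e^{-i\lambda h}\Big|_{L^p}\Big\|_2\le C\Theta^2\sqrt{(n_2-n_1)H}.
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto the functions $e^{-i\lambda h}$, $H\le h<2H$. By the theorem of M.~Riesz it is bounded on $L^p$ uniformly in $H$, also for Hilbert space valued functions. Define the integer intervals
\[
R_i=(n_1+(i-1)H,\,n_1+iH],\qquad J_i=R_i\cap(n_1,n_2],\qquad J_i^+=R_{i-2}\cup R_{i-1}\cup R_i .
\]
The $J_i$ are non-empty for $1\le i\le i_0:=\lceil(n_2-n_1)/H\rceil$. Their length is at most $H':=\min\{H,n_2-n_1\}$, and $i_0H'\le2(n_2-n_1)$. If $t\in J_i$ and $H\le h<2H$, then $t-h\in J_i^+$. Hence, for every interval $J\subset J_i$,
\begin{equation}\label{factor}
\sum_{t\in J}\sum_{h=H}^{2H-1}X_tX_{t-h}^\top e^{-i\lambda h}=\Pi\big(\hat X_J\hat X_{J_i^+}^\dagger\big).
\end{equation}
The $L^p$ norm of \eqref{factor} is at most $Y_i:=C\max_{J\subset J_i}|\hat X_J|_{L^{2p}}|\hat X_{J_i^+}|_{L^{2p}}$. Lemma \ref{dft}, with exponent $2p$, gives $\|Y_i\|_2\le C\Theta^2\sqrt{H'H}$.

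The sum over $n_1<t\le n$ consists of complete blocks $J_i$ and at most one incomplete block. The incomplete block contributes at most $\max_i(Y_i+\E Y_i)$, whose $L^2$ norm is at most $C\Theta^2\sqrt{i_0H'H}$.

For the complete blocks let $Z_i$ be the centered version of \eqref{factor} with $J=J_i$. We regard $Z_i$ as a function of the independent variables $\eta_l=(\eps_r)_{r\in R_l}$. Put
\[
\theta(j)=\sum_{(j-3)H<k\le(j+1)H}\delta(k),\qquad\text{so that}\qquad\sum_j\theta(j)\le4\Theta .
\]
The difference set $J_i^+-R_{i-j}$ lies in $((j-3)H,(j+1)H]$. Replace $\eta_{i-j}$ with a copy, in one factor of \eqref{factor} at a time. H\"older's inequality and both parts of Lemma \ref{dft} show that $Z_i$ changes by at most $C\Theta\,\theta(j)\sqrt{H'H}$ in the norm $\|\cdot\|_{2,p}$. By Lemma \ref{proj}, the maximal partial sum of the $Z_i$ has $L^2$ norm at most $C\Theta^2\sqrt{i_0H'H}$. Since $i_0H'\le2(n_2-n_1)$, the claim follows.
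\end{proof}

It remains to deal with the weights. For a random element $g$ of $\B$ with $g(0)=0$ define
\[
\osc_Jg=\sup_{v,v'\in J}|g(v)-g(v')|_\gamma,\qquad[g]=\sup_J|J|^{-1/2}\|\osc_Jg\|_2,\qquad\Lambda g(v)=w(v)\big(g(v)-vg(1)\big),
\]
where $J$ runs through the subintervals of $[0,1]$. For a polygon with equidistant knots it suffices, up to a constant factor, to consider intervals whose end points are knots. Put $Q(\epsilon)=(\int_0^\epsilon q^2)^{1/2}$ and note that $q(v)\sqrt v\le Q(v)\to0$ as $v\to0$.

\begin{lemma}\label{weights}
For $\epsilon=2^{-k}$, $k\ge1$,
\begin{equation}\label{w1}
\Big\|\sup_{v\le\epsilon}q(v)\osc_{[0,v]}g\Big\|_2+\Big\|\sup_{\min\{v,1-v\}\le\epsilon}|\Lambda g(v)|_\gamma\Big\|_2\le CQ(\epsilon)[g].
\end{equation}
If $g(v)=\int_0^vg'(u)\,du$, then
\begin{equation}\label{w2}
|\Lambda g|_\B\le C(1+Q(1))\int_0^1\bar w(u)|g'(u)|_\gamma\,du .
\end{equation}
\end{lemma}

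\begin{proof}
Split $(0,\epsilon]$ into dyadic intervals. The square of the first term in \eqref{w1} is then at most $[g]^2\sum_{l\ge k}q(2^{-l-1})^22^{-l}\le4[g]^2Q(\epsilon)^2$. For $v\le1/2$ we have $|\Lambda g(v)|_\gamma\le q(v)\osc_{[0,v]}g+q(v)v|g(1)|_\gamma$. This gives both remaining claims for such $v$, because $q$ is non-increasing and $q\ge1$. For $v\ge1/2$ write $g(v)-vg(1)=(g(v)-g(1))+(1-v)g(1)$ and argue symmetrically.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on $p$ is fixed so large that $\kappa:=1/2-\gamma-1/p>0$. We use the following approximation principle in complete separable metric spaces [Theorem 2 of \cite{ddv2009}]. If $Y_T^k\Rightarrow Y^k$ for each $k$, and $\lim_k\limsup_TP(\mathrm{dist}(Y_T,Y_T^k)>\epsilon)=0$ for each $\epsilon>0$, then the $Y^k$ have a weak limit $Y$, and $Y_T\Rightarrow Y$.

\medskip\noindent\textbf{Proof of part a).} \emph{Step 1: finitely many lags.} Fix $L$. Let $Z_{t,T}$ be the centered version of $(X_tX_{t-h}^\top)_{0\le h<L}$, and define $Z_t(u)$ in the same way from $X_t(u)$. These vectors lie in a Hilbert space $\mathcal H$. Replacing $\eps_{t-j}$ changes them by at most $\delta'(j):=\Theta\sum_{h<L}(\delta(j)+\delta(j-h))$ in $L^2$.

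Apply Assumption \ref{ass} ii) at the point $u-h/T$, and use that translation is continuous in $L^1([0,1],L^4)$. This gives, for each fixed $h\geq0$,
\begin{equation}\label{shift}
\int_0^1\|X_{\lceil uT\rceil-h}-X_{\lceil uT\rceil-h}(u)\|_4\,du\to0 .
\end{equation}
The integrand is bounded by $2\Theta$, so $\int_0^1\|Z_{\lceil uT\rceil,T}-Z_{\lceil uT\rceil}(u)\|_2^2\,du\to0$.

Divide $(0,1]$ into $k$ equal cells. Define $Z^k_t(u)$ by averaging $Z_t(\cdot)$ over the cell containing $u$, taking the conditional expectation given $\eps_{t-k},\dots,\eps_{t+k}$, and projecting onto the first $k$ vectors of a fixed orthonormal basis of $\mathcal H$. The three operations are contractions which converge strongly to the identity, and they preserve the bound $\delta'$. In particular $\int_0^1\|Z_0^k(u)-Z_0(u)\|_2^2\,du\to0$ as $k\to\infty$.

Put $Y_t=Z_{t,T}-Z_t^k(t/T)$ and $\sigma_{k,T}^2=T^{-1}\sum_t\|Y_t\|_2^2$. For $t=\lceil uT\rceil$ we have $Z^k_t(t/T)=Z_t^k(u)$, except on a set of $u$ of measure at most $k/T$. Hence $\lim_k\limsup_T\sigma_{k,T}=0$. By the tail condition in Assumption \ref{ass} i), the same holds for $\tau_{k,T}:=\sum_j\min\{\delta'(j),\sigma_{k,T}\}$. Lemma \ref{proj} and Minkowski's inequality give, for any disjoint intervals $B_j\subset\{1,\dots,T\}$,
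\begin{equation}\label{approx}
\Big\|\max_{n\le T}\Big|\sum_{t\le n}Y_t\Big|\Big\|_2^2+\sum_j\Big\|\sum_{t\in B_j}Y_t\Big\|_2^2\le CT\tau_{k,T}^2 .
\end{equation}

The $k$ sequences $(Z^k_t(u))_t$, one for each cell, together form a finite dimensional, stationary, $2k$-dependent sequence with finite variance. By Donsker's theorem for such sequences, $T^{-1/2}\sum_{t\le vT}Z_t^k(t/T)$ converges to a centered Gaussian process $W^k$. Its covariance is $\int_0^{v\wedge v'}\Sigma^k(u)\,du$, where $\Sigma^k(u)=\sum_t\Cov(Z_0^k(u),Z_t^k(u))$. As in \eqref{basic}, the terms of this series are dominated by $\sum_j\delta'(j)\delta'(j+t)$. So these covariances converge to \eqref{cov} as $k\to\infty$. The approximation principle and \eqref{approx} yield
\begin{equation}\label{finite}
T^{-1/2}(S_h(vT))_{0\le h<L}\Rightarrow(W_h(v))_{0\le h<L}\qquad\text{in }C([0,1],\mathcal H).
\end{equation}

\emph{Step 2: all lags.} Let $L$ be a power of two, and let $K_T^L$ and $K^L$ be the parts of $K_T$ and $K$ with $|h|<L$. By \eqref{finite}, $K_T^L\Rightarrow K^L$ in $\B$. Combine Proposition \ref{key} with Lemma \ref{fourier} for $H=L,2L,4L,\dots$, noting that $S_{-h}b_{-h}=(S_hb_h)^\dagger$. For the lag zero use Lemma \ref{proj}. We obtain
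\begin{equation}\label{tail}
[K_T-K_T^L]\le C\Theta^2\sum_{H}H^{\gamma-1+1/p}H^{1/2}\le C\Theta^2L^{-\kappa},\qquad[K_T]\le C\Theta^2 .
\end{equation}
By the portmanteau theorem, $[K^{L'}-K^L]\le C\Theta^2L^{-\kappa}$ for all dyadic $L'>L$. Hence $K^L$ converges in $\B$ in mean square, and its limit $K$ also satisfies \eqref{tail}. The approximation principle gives $K_T\Rightarrow K$.

\emph{Step 3: the weight.} We have $\sqrt Tw(\hat D_T-\E\hat D_T)=\Lambda K_T$ and $wG=\Lambda K$. By \eqref{w1} and \eqref{tail}, both belong to $\B$ almost surely. Multiply $w$ by a continuous function with values in $[0,1]$ which equals one on $[\epsilon,1-\epsilon]$ and vanishes near $0$ and $1$. The resulting operator $\Lambda_\epsilon$ is bounded on $\B$, so $\Lambda_\epsilon K_T\Rightarrow\Lambda_\epsilon K$. By \eqref{w1}, both $(\Lambda-\Lambda_\epsilon)K_T$ and $(\Lambda-\Lambda_\epsilon)K$ have $L^2$ norm at most $CQ(\epsilon)$. Let $\epsilon\to0$. \hfill$\Box$

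\medskip\noindent\textbf{Proof of part b).} We have $T^{-1}\E A_{vT}=\int_0^v\mu_T(u)\,du$, where $\mu_T(u)=\sum_{|h|<t}\Gamma_{t,T}(h)b_h$ with $t=\lceil uT\rceil$. Since $|b_h|_\gamma\le C(1+|h|)^{\gamma-1}$,
\begin{equation}\label{bias}
|\mu_T(u)-F(u)-T^{-1/2}F_\Delta(u)|_\gamma\le C\big(r_T(u)+\lceil uT\rceil^{\gamma-1}\big).
\end{equation}
Because $\gamma<1/2$, the functions $\sqrt T\lceil uT\rceil^{\gamma-1}$ are bounded in $L^2(0,1)$ and tend to zero uniformly on each $[\epsilon,1]$. Their integrals against $\bar w\in L^2(0,1)$ therefore tend to zero. Now \eqref{w2} gives
\[
\big|w(\E\hat D_T-D-T^{-1/2}D_\Delta)\big|_\B\le C\int_0^1\bar w\,r_T+o(T^{-1/2}).
\]
Together with part a), this proves the weak convergence. Under $\mathrm H(\Delta)$ the condition on $r_T$ holds by the Cauchy-Schwarz inequality.

For the convergence in probability take $\Delta=0$. By \eqref{basic}, $r_T$ is bounded, and the lags $h\ge L$ contribute at most $2\Theta^2L^{\gamma-1}$ to it. By \eqref{shift}, the contribution of each fixed lag tends to zero in $L^1(0,1)$. Thus Assumption \ref{ass} alone implies
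\begin{equation}\label{r0}
\int_0^1r_T^2\to0\qquad\text{for }\Delta=0,
\end{equation}
and the claim follows. \hfill$\Box$

\medskip\noindent\textbf{Proof of part c).} We first show that, for $1\le n_0\le T$,
\begin{equation}\label{riemann}
\Big\|\max_{n\le n_0}\sup_\omega|A_n^\sharp(\omega)-A_n(\omega)|\Big\|_2\le Cn_0^{9/20}.
\end{equation}
Lemma \ref{dft} and \eqref{nik} with exponent $20$ give $\|\max_{J'\subset J}\sup_\lambda|\hat X_{J'}(\lambda)|\|_4\le C|J|^{11/20}$. Put
\[
Y_0=\max_{n\le n_0}n^{-3/5}\sup_\lambda|\hat X_{[1,n]}(\lambda)|,\qquad Y_1=\max_{J\subset[1,n_0]}|J|^{-3/5}\sup_\lambda|\hat X_J(\lambda)| .
\]
An interval in $[1,n_0]$ with length in $(2^{l-1},2^l]$ lies in one of at most $Cn_02^{-l}$ fixed intervals of length $2^{l+1}$. Summing over $l$ gives $\|Y_0\|_4\le C$ and $\|Y_1\|_4\le Cn_0^{1/4}$. As $Y_0\le Y_1$, \eqref{riemann} follows once we show that $|A_n^\sharp(\omega)-A_n(\omega)|\le CY_0Y_1n^{1/5}$.

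Let $\vartheta=2\pi\lfloor\omega n/2\rfloor/n$. Replacing $A_n(\omega)$ by $A_n(\vartheta/\pi)$ causes an error of at most $CY_0^2n^{1/5}$. Summing a geometric series, we find $A_n^\sharp(\omega)-A_n(\vartheta/\pi)=\sum_{s,t\le n}X_tX_s^\top c_{t-s}$, where
\[
c_h=(1-e^{-ih\vartheta})\Big[\frac{\chi(h/n)}{2\pi n}+\frac1{4\pi^2i}\Big(\frac1{h-n}+\frac1{h+n}\Big)\Big],\qquad
\chi(x)=\frac1{e^{2\pi ix}-1}-\sum_{l=-1}^1\frac1{2\pi i(x-l)} .
\]
The function $\chi$ is smooth on $(-2,2)$. On $[-1,1]$ it can therefore be written as $\sum_l\chi_le^{i\pi lx/2}$ with $\sum_l|\chi_l|<\infty$. So the part of the sum containing $\chi$ is at most $Cn^{-1}\sup_\lambda|\hat X_{[1,n]}(\lambda)|^2\le CY_0^2n^{1/5}$.

The other parts are multiples of the following expression or of its conjugate transpose, with $\lambda\in\{0,\vartheta\}$:
\[
\sum_{s,t\le n}\frac{X_tX_s^\top e^{-i\lambda(t-s)}}{(n-t)+s}=\int_0^\infty\Big(\sum_{t\le n}X_te^{-i\lambda t}e^{-x(n-t)}\Big)\Big(\sum_{s\le n}X_se^{-i\lambda s}e^{-xs}\Big)^\dagger dx .
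\]
By Abel summation the first factor equals $\sum_{j\ge0}(1-e^{-x})e^{-xj}\hat X_{[\max\{n-j,1\},n]}(\lambda)$. This is an average with respect to a geometric law of mean at most $1/x$. By Jensen's inequality it is bounded by $Y_1\min\{n,1+1/x\}^{3/5}$. In the same way the second factor is bounded by $e^{-x}Y_0\min\{n,1+1/x\}^{3/5}$. The integral is thus at most $CY_0Y_1n^{1/5}$, and \eqref{riemann} is proved.

After multiplying $q$ by a constant we may assume that $w\le q$ on $(0,1)$. Splitting the range of $n$ dyadically, we get from \eqref{riemann}
\[
\frac1T\,\E\max_{1\le n\le T}q(n/T)^2\sup_\omega|A_n^\sharp-A_n|^2\le C\sum_{1\le2^l\le T}Q(2^l/T)^2\,2^{-l/10}\to0
\]
by dominated convergence. Since $vq(v)$ is bounded, it only remains to replace $A_{n(v)}$ by $A_{vT}$, where $n(v)=2\lfloor vT/2\rfloor$. As $\mu_T$ is bounded,
\[
T^{-1/2}q(v)|A_{vT}-A_{n(v)}|_\gamma\le q(v)|K_T(v)-K_T(n(v)/T)|_\gamma+CQ(v)\min\{(vT)^{1/2},(vT)^{-1/2}\}.
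\]
The last term tends to zero uniformly in $v$. The first term on the right is uniformly small in probability, by \eqref{w1} for $v\le\epsilon$ and by the tightness of $K_T$ in $\B$ for $v>\epsilon$. \hfill$\Box$

\subsection{Proof of Theorem \ref{sharp}}

For $d=1$ we have $A_n(1)=(4\pi)^{-1}\sum_{t\le n}X_t^2$. Hence, for even $T$,
\begin{equation}\label{half}
8\pi T\hat D_T(1/2,1)=\sum_{t=1}^Ts_tX_t^2,\qquad s_t=1\ \ (t\le T/2),\quad s_t=-1\ \ (t>T/2).
\end{equation}
Below, $(\eta_t)$ are i.i.d.\ random signs, independent of all other variables. They form one coordinate of the innovations.

\medskip\noindent a) The right side of \eqref{half} is a sum of $T/2$ i.i.d.\ symmetric variables $X_t^2-X_{t+T/2}^2$ with infinite variance. Such a sum is not tight after division by $\sqrt T$.

\medskip\noindent b) By Cauchy's condensation test, $\sum_j\min\{a_j,1/(j+1)\}=\infty$. So we may assume $a_j\le1/(j+1)$. Let $Y_t=\sum_{j\ge0}a_j\zeta_{t-j}$ with i.i.d.\ standard normal $\zeta_t$, and put $X_t=\eta_t(1+Y_t)$. This is a white noise with the required moments and dependence bound.

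The autocovariances of $Y$ are $O(h^{-1}\log h)$ and hence square summable. Therefore $\sum_ts_t(1+Y_t^2)$ has mean zero and variance $O(T)$. The variable $\sum_ts_tY_t$ is Gaussian, and for $T/2<r\le3T/4$ the coefficient of $\zeta_r$ in it is at most $-\sum_{j\le T/4}a_j$. Its variance divided by $T$ thus tends to infinity, and \eqref{half} is not $O_P(\sqrt T)$.

\medskip\noindent c) By condensation again, we may replace $q(v)$ with $\min\{q(v),v^{-1/2}\}$. Choose $\epsilon_T\to0$ and $c_T\to\infty$ so slowly that the numbers
\[
p_t=\frac{q(t/T)^2}{Tc_T^2}\le c_T^{-2},\qquad t\le\epsilon_TT,
\]
satisfy $\sum_tp_t\to\infty$. Let $(u_t)$ be i.i.d.\ uniform on $(0,1)$. Put $y_t=(1\{u_t\le p_t\}-p_t)/\sqrt{p_t}$ for $t\le\epsilon_TT$ and $y_t=0$ otherwise. The variables $X_{t,T}=\eta_t\sqrt{1+y_t}$ are independent and centered, with variance one and fourth moment at most two. Assumption \ref{ass} holds with $X_t(u)=\eta_t$.

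With probability tending to one there is a $t\le\epsilon_TT$ with $u_t\le p_t$. For this $t$ and large $T$ we have $y_t\ge c_T\sqrt T/(2q(t/T))$. The increment of $4\pi T\hat D_T(\cdot,1)$ between $(t-1)/T$ and $t/T$ equals $y_t-\bar y$, where $\bar y=T^{-1}\sum_sy_s\to0$ in probability. Recall that $\hat D_T(0)=0$, that $q$ is non-increasing and that $q(t/T)\le\sqrt T$. The weighted supremum is therefore at least $(c_T/2-|\bar y|)/(8\pi)$.

\medskip\noindent d) Here $W_0/\sqrt2,W_1,W_2,\dots$ are independent standard Brownian motions. So $G(1/2,\cdot)$ is a non-zero multiple of Wiener's sine series for Brownian motion, and $|G(1/2)|_{1/2}=\infty$ almost surely. The sets $\{g:|g|_{1/2}\le c\}$ are closed in $\mathcal C^0$. The claim follows from Theorem \ref{main} b) and the portmanteau theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{boot}}

Write $K_T^*=\tilde K_T+\bar K_T$, where $\tilde K_T$ is built from $V_i-\E V_i$ and $\bar K_T$ from $\E V_i$. Norms $\|\cdot\|_2$ now refer to the joint law of data and multipliers. An approximation error which is small in this norm has a small effect, in probability, on the bounded Lipschitz distance of the conditional laws.

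\medskip\noindent\emph{The centered part.} We claim that $\Lambda\tilde K_T\Rightarrow wG$ conditionally, under Assumption \ref{ass} alone. The array $X_t1\{t\in B_j\}$ satisfies the dependence bound in Assumption \ref{ass} i). Write $V_i-\E V_i=\sum_hv_{i,h}b_h$. Proposition \ref{key} gives
\[
\Big\|\sum_{h=H}^{2H-1}v_{i,h}e^{-i\lambda h}\Big\|_{2,p}\le C\sqrt{mH},
\]
and Lemma \ref{proj} gives $\|v_{i,0}\|_2\le C\sqrt m$. After multiplication by $\xi_i$ these terms are martingale differences in $i$. By \eqref{mart} and Lemma \ref{fourier}, the bounds \eqref{tail} hold for $\tilde K_T$. In view of Steps 2 and 3 above, it suffices to prove the conditional analogue of \eqref{finite} for fixed $L$.

The vector $(v_{i,h})_{0\le h<L}$ differs from $\sum_{t\in B_{2i}}Z_{t,T}-\sum_{t\in B_{2i-1}}Z_{t,T}$ by at most $2L^2$ centered products, namely those reaching across the left end of a block. Let $V_i^k$ be the same difference of block sums with $Z^k_t(t/T)$ in place of $Z_{t,T}$. By \eqref{approx},
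\[
\frac1T\sum_{i=1}^N\big\|(v_{i,h})_{0\le h<L}-V_i^k\big\|_2^2\le C\big(\tau_{k,T}^2+L^4/m\big).
\]
By Doob's inequality it therefore suffices to show, for fixed $k$, that the polygon built from $T^{-1/2}\xi_iV_i^k$ converges conditionally to $W^k$.

For all but at most $k$ indices $i$, the set $(B_{2i-1}\cup B_{2i})/T$ lies in a single cell. For a given cell the corresponding vectors $(2m)^{-1/2}V_i^k$ have a common law. As $m\to\infty$, this law and its second moments converge to those of $N(0,\Sigma^k(u))$, with $u$ in the cell. Hence the variables $|V_i^k|^2/m$ are uniformly integrable. They are also $1$-dependent in $i$ once $m>k$. The exceptional indices contribute $O(km/T)$ in mean to the next sum. Since $N\to\infty$, the weak law of large numbers gives
\[
\frac1T\sum_{i\le vN}V_i^k(V_i^k)^\top\to\int_0^v\Sigma^k(u)\,du\qquad\text{in probability}.
\]
The convergence is uniform in $v$, because both sides are monotone and the limit is continuous. Given the data, the polygon interpolates a finite dimensional Gaussian random walk with this covariance function. So it converges conditionally to $W^k$, which proves the claim.

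\medskip\noindent\emph{The mean part.} For $t=\lceil uT\rceil\le T-m$ let
\[
e_T(u)=\sum_{h=0}^{t-1}(1+h)^{\gamma-1}|\Gamma_{t+m,T}(h)-\Gamma_{t,T}(h)|,
\]
and let $e_T(u)=0$ otherwise. Then $|\E V_i|_\gamma\le CT\int e_T(u)1\{\lceil uT\rceil\in B_{2i-1}\}\,du$. By \eqref{w2} and the Cauchy-Schwarz inequality,
\[
\E|\Lambda\bar K_T|_\B^2\le C\,\frac NT\sum_{i=1}^N|\E V_i|_\gamma^2\le CT\int_0^1e_T^2 .
\]
For $\lceil uT\rceil\le T-m$ and $u'=u+m/T$,
\[
e_T(u)\le r_T(u)+r_T(u')+\sum_{h\ge0}|\Gamma(u',h)-\Gamma(u,h)|+T^{-1/2}\sum_{h\ge0}|\Delta(u',h)-\Delta(u,h)| .
\]
Both sums tend to zero in $L^2(du)$, by continuity of translation. Under $\mathrm H(\Delta)$ the first sum vanishes almost everywhere, so that $T\int e_T^2\to0$. This proves a). Under Assumption \ref{ass} alone, \eqref{r0} gives $\int e_T^2\to0$. Hence $w\hat D_T^*\to0$ in probability, and so does the critical value. As $\nu(w\hat D_T)\to\nu(wD)>0$ under $\mathrm H_1$, this proves c).

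Finally, a continuous norm of a non-zero centered Gaussian element of a separable Banach space has a distribution function which is continuous, and strictly increasing on $[0,\infty)$ [see \cite{bogachev1998}, Section 4.4]. By a), $\sqrt T$ times the critical value therefore converges to $c_{1-\alpha}$ in probability. Part b) now follows from Theorem \ref{main} b) and the portmanteau theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{dp}}

Put $A_n^\pre=\sum_{s+t\le2n+1}X_tX_s\,b_{t-s}$, so that $\int_0^{\omega\pi}I_T^\pre(n,\lambda)\,d\lambda=2\pi(A^\pre_n-A^\pre_{n-1})(\omega)$. We first show that
\begin{equation}\label{prediff}
\max_{n\le T}|A_n^\pre-A_n|_\gamma=o_P(\sqrt T).
\end{equation}
The difference is twice the real part of the sum over $s\le n<t$ with $s+t\le2n+1$. For dyadic $H\le T$ let $R_{n,H}$ be the part of this sum with $s\in J'=(n+1-2H,n+1-H]$. In this part $t\in J=(n,n+2H)$ and $t-s\in[H,4H)$. With $k_H(y)=\sum_{j=0}^{2H}e^{ijy}$ we have
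\[
\sum_{\substack{t\in J,\ s\in J'\\ s+t\le2n+1}}X_tX_se^{-i\lambda(t-s)}=\frac1{2\pi}\int_{-\pi}^\pi k_H(y)e^{-iy(2n+1)}\hat X_J(\lambda-y)\overline{\hat X_{J'}(\lambda+y)}\,dy .
\]
The $L^p$ norm of this polynomial is at most $C\log(4H)|\hat X_J|_{L^{2p}}|\hat X_{J'}|_{L^{2p}}$. As $n$ varies, $J\cup J'$ lies in one of at most $CT/H$ fixed intervals of length $8H$. Lemmas \ref{dft} and \ref{fourier} therefore give
\[
\Big\|\max_{n\le T}|R_{n,H}|_\gamma\Big\|_2\le CH^{\gamma-1+1/p}\log(4H)\,(T/H)^{1/2}H=C\sqrt T\,H^{-\kappa}\log(4H),
\]
and the factor $H^{-\kappa}\log(4H)$ is summable over dyadic $H$. For fixed $H$, $\max_n|R_{n,H}|_\gamma$ is at most a constant times $\max_tX_t^2$. This is $o_P(\sqrt T)$, since the limit in \eqref{finite} is continuous. So \eqref{prediff} holds. Together with Theorem \ref{main} a) and \eqref{bias}, it shows that
\[
K_T^\pre(v):=T^{-1/2}A^\pre_{vT}-\sqrt T\int_0^vF(u)\,du\ \Rightarrow\ K(v)\qquad\text{in }\B .
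\]

For $g\in\mathcal C^\gamma$ let $(\psi,g)=2\pi\int_0^1(\psi(\omega\pi)+\psi(-\omega\pi))\,dg(\omega)$. Since $1/\rho+\gamma>1$, the inequality of \cite{young1936} gives $|(\psi,g)|\le C\|\psi\|_{(\rho)}|g|_\gamma$. For $g\in\B$ define
\[
\mathcal L_Tg(\phi)=\sum_{n=1}^T\Big(\phi\big(\tfrac nT,\cdot\big),\,g\big(\tfrac nT\big)-g\big(\tfrac{n-1}T\big)\Big).
\]
By Abel summation, the operators $\mathcal L_T:\B\to\ell^\infty(\Phi_\rho)$ are uniformly bounded. Moreover,
\[
\int_0^1\|\phi(\lceil uT\rceil/T,\cdot)-\phi(u,\cdot)\|_{(\rho)}\,du\le1/T\qquad(\phi\in\Phi_\rho).
\]
This bound has two consequences. First, since $I_T^\pre$ and $f$ are even in $\lambda$, we have $E_T=\mathcal L_TK_T^\pre+O(T^{-1/2})$ uniformly on $\Phi_\rho$. Second, for every polygon $g$, $\mathcal L_Tg(\phi)\to\int_0^1(\phi(u,\cdot),g'(u))\,du$ uniformly on $\Phi_\rho$. Polygons are dense in $\B$, so $\mathcal L_T$ converges to a bounded operator $\mathcal L$, uniformly on compact sets. Hence $E_T\Rightarrow\mathcal LK$, which is tight, centered and Gaussian.

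It remains to check the model \eqref{dpmodel}, with $X_t(u)=\sum_ja(u,j)\eps_{t-j}$. Assumption \ref{ass} i) holds with $\delta(j)=C/\ell(j)$. We have $\int_0^1|a_{\lceil uT\rceil,T}(j)-a(u,j)|\,du\le C\min\{1/T,1/\ell(j)\}$, which gives ii) by dominated convergence. Also $\int_{h/T}^1|a(u-h/T,j)-a(u,j)|\,du\le Ch/(T\ell(j))$. Inserting both bounds into $\Gamma_{t,T}(h)=\sum_ja_{t,T}(j+h)a_{t-h,T}(j)$, we obtain
\[
\int_0^1r_T\le\frac CT\sum_{h=0}^{T-1}(1+h)^{\gamma-1}\Big(1+h\sum_j\frac1{\ell(j)\ell(j+h)}\Big)\le CT^{\gamma-1}=o(T^{-1/2})
\]
for every $\gamma\in(0,1/2)$. \hfill$\Box$

\begin{thebibliography}{}

\bibitem[Bardet et~al., 2008]{bdl2008}
Bardet, J.-M., Doukhan, P., and Le\'on, J.~R. (2008). Uniform limit theorems for the integrated periodogram of weakly dependent time series and their applications to Whittle's estimate. {\em Journal of Time Series Analysis}, 29:906--945.

\bibitem[Bogachev, 1998]{bogachev1998}
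Bogachev, V.~I. (1998). {\em Gaussian Measures}. American Mathematical Society, Providence.

\bibitem[B\"ucher et~al., 2020]{bdh2020}
B\"ucher, A., Dette, H., and Heinrichs, F. (2020). Detecting deviations from second-order stationarity in locally stationary functional time series. {\em Annals of the Institute of Statistical Mathematics}, 72:1055--1094.

\bibitem[Cs\"org\H{o} and Horv\'ath, 1997]{ch1997}
Cs\"org\H{o}, M. and Horv\'ath, L. (1997). {\em Limit Theorems in Change-Point Analysis}. Wiley, Chichester.

\bibitem[Dahlhaus, 1997]{dahlhaus1997}
Dahlhaus, R. (1997). Fitting time series models to nonstationary processes. {\em Annals of Statistics}, 25:1--37.

\bibitem[Dahlhaus and Polonik, 2009]{dp2009}
Dahlhaus, R. and Polonik, W. (2009). Empirical spectral processes for locally stationary time series. {\em Bernoulli}, 15:1--39.

\bibitem[Dehling et~al., 2009]{ddv2009}
Dehling, H., Durieu, O., and Voln\'y, D. (2009). New techniques for empirical processes of dependent data. {\em Stochastic Processes and their Applications}, 119:3699--3718.

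\bibitem[Giraitis and Leipus, 1992]{giraitis1992}
Giraitis, L. and Leipus, R. (1992). Testing and estimating in the change-point problem of the spectral function. {\em Lithuanian Mathematical Journal}, 32:15--29.

\bibitem[Grenander and Rosenblatt, 1957]{gr1957}
Grenander, U. and Rosenblatt, M. (1957). {\em Statistical Analysis of Stationary Time Series}. Wiley, New York.

\bibitem[Heinrichs and Rodr\'iguez, 2026]{hr2026}
Heinrichs, F. and Rodr\'iguez, L.-A. (2026). A functional central limit theorem for locally stationary time series in Banach spaces. arXiv:2609.25791.

\bibitem[Jentsch and Subba~Rao, 2015]{jentsch2015}
Jentsch, C. and Subba~Rao, S. (2015). A test for second order stationarity of a multivariate time series. {\em Journal of Econometrics}, 185:124--161.

\bibitem[Kl\"uppelberg and Mikosch, 1996]{km1996}
Kl\"uppelberg, C. and Mikosch, T. (1996). Gaussian limit fields for the integrated periodogram. {\em Annals of Applied Probability}, 6:969--991.

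\bibitem[Mikosch and Norvai\v{s}a, 1997]{mn1997}
Mikosch, T. and Norvai\v{s}a, R. (1997). Uniform convergence of the empirical spectral distribution function. {\em Stochastic Processes and their Applications}, 70:85--114.

\bibitem[Picard, 1985]{picard1985}
Picard, D. (1985). Testing and estimating change-points in time series. {\em Advances in Applied Probability}, 17:841--867.

\bibitem[Pinelis, 1994]{pinelis1994}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. {\em Annals of Probability}, 22:1679--1706.

\bibitem[Preu{\ss} et~al., 2013]{pvd2013}
Preu{\ss}, P., Vetter, M., and Dette, H. (2013). A test for stationarity based on empirical processes. {\em Bernoulli}, 19:2715--2749.

\bibitem[Puchstein and Preu{\ss}, 2013]{pp2013}
Puchstein, R. and Preu{\ss}, P. (2013). Testing for stationarity in multivariate locally stationary processes. arXiv:1312.1509.

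\bibitem[Wu, 2005]{wu2005}
Wu, W.~B. (2005). Nonlinear system theory: another look at dependence. {\em Proceedings of the National Academy of Sciences}, 102:14150--14154.

\bibitem[Wu, 2007]{wu2007}
Wu, W.~B. (2007). Strong invariance principles for dependent random variables. {\em Annals of Probability}, 35:2294--2320.

\bibitem[Wu and Zhao, 2007]{wuzhao2007}
Wu, W.~B. and Zhao, Z. (2007). Inference of trends in time series. {\em Journal of the Royal Statistical Society, Series B}, 69:391--410.

\bibitem[Young, 1936]{young1936}
Young, L.~C. (1936). An inequality of the H\"older type, connected with Stieltjes integration. {\em Acta Mathematica}, 67:251--282.

\bibitem[Zhang and Shao, 2026]{zhangshao2026}
Zhang, Y. and Shao, X. (2026). Hypothesis testing for a functional parameter via self-normalization. arXiv:2606.00887.

\bibitem[Zhou, 2013]{zhou2013}
Zhou, Z. (2013). Heteroscedasticity and autocorrelation robust structural change detection. {\em Journal of the American Statistical Association}, 108:726--740.

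\bibitem[Zhou and Wu, 2009]{zhouwu2009}
Zhou, Z. and Wu, W.~B. (2009). Local linear quantile estimation for nonstationary time series. {\em Annals of Statistics}, 37:2696--2729.

\end{thebibliography}

\end{document}
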